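\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\un}{\mathbb I}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ss}{\mathbb S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\ffi}{\varphi}
\DeclareMathOperator{\ci}{circ}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{A Short Spectral Analysis of Quantum Walks\\ on Rooted Binary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, and a correction, of the theorem of Joye and Marin on Quantum Walks on the rooted binary tree with a circulant coin matrix $C\in U(3)$. Counting paths gives one scalar fixed point equation that controls all spectral measures. It shows that there is no singular continuous spectrum, and its linearization shows that the spectrum is purely absolutely continuous for orthogonal $C$ of determinant $1$, two permutation matrices excepted. For determinant $-1$ the original statement is false in general, because the root can create isolated eigenvalues. We find all of them, and thereby prove the original statement for every coin matrix for which it is true.
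\end{abstract}

\section{Introduction}

A coined Quantum Walk, or QW, is a unitary operator that moves a particle on a graph in two stages: a coin matrix acts on an internal state of the particle, and this state then selects the neighbor to which the particle jumps. Following a construction of Hamza and Joye \cite{HJ}, Joye and Marin \cite{JM} defined such a walk $U_a(C)$ on the rooted binary tree, with coin matrix $C\in U(3)$. Their main result, Theorem 4.5 of \cite{JM}, concerns circulant $C$. It asserts that $U_a(C)$ has no singular continuous spectrum, and that for orthogonal $C$ the spectrum is absolutely continuous, apart from four signed permutation matrices for which it consists of the sixth roots of unity. It also gives the symmetries of the spectrum, and the spectrum for $C=\pm\un$.

\medskip

This paper has two aims. The first is a simpler proof. In \cite{JM}, an implicit equation for a $6\times6$ block of the resolvent is reduced by elimination to a quintic equation, whose coefficients are then examined case by case. We label the states by oriented edges, in Section 2, so that the walker is scattered by a matrix $A$ at odd sites and by a matrix $B$ at even sites. Section 3 attaches to these matrices Blaschke products $s_A$, $s_B$ of degree at most two. The generating function $v(z)$ of first returns to the root then satisfies
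\[
v=z^2s_B\big(z^2s_A(v)\big),
\]
see Theorem \ref{tech}. We neither expand nor solve this equation. Its boundary values confine the singular spectrum to a finite set, and eigenvalues are excluded by counting the multiplicities of the eigenvalues of $A$ and $B$.

The second aim is to correct the result. The case $\det C=-1$ is reduced in \cite{JM} to the case $\det C=1$ by a change of sign. However, the boundary condition at the root does not change sign with $C$, and \emph{the statement fails for some orthogonal $C$ of determinant $-1$}. For instance, $i$ is an isolated eigenvalue when $C$ is minus the Grover matrix; Remark \ref{example} gives the eigenvector. Theorem \ref{main} contains every assertion of the original theorem in all cases where it holds, and lists the additional eigenvalues in all other cases. Moreover, \cite{JM} relies on the cyclicity of the root vector, while the argument given there only addresses the weaker property that no basis vector is orthogonal to its cyclic subspace. Corollary \ref{red} removes the need for cyclicity.

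\medskip

The tools we use are known. Edge states come from scattering QWs \cite{FH,J}, and the renewal equation for unitary dynamics is in \cite{GVWW}. Decomposing paths into excursions is classical for random walks on trees, see {\it e.g.} \cite{NW}, and related recursions exclude singular continuous spectrum for periodic Jacobi matrices on trees \cite{ABS}. Closest to our argument is the theory of free multiplicative convolution. The equation above is the fixed point equation of Belinschi and Bercovici \cite{BB} for the subordination functions of Biane \cite{Bi}, and our multiplicity count is an elementary instance of the analysis of atoms and singular parts in \cite{Be,BBH}. We do not invoke any of these results. For coin matrices that become diagonal at infinity, a different approach through Mourre theory is developed in \cite{T}.

\section{Quantum Walks on the Binary Tree}

\subsection{Homogeneous Tree}

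The sites of the tree $\cT_3$ are the reduced words $x$ in three letters $a,b,c$, each of which squares to the empty word. The sites $x$ and $xj$ are joined by an edge with label $j\in\{a,b,c\}$, and a site is even or odd according to its length $|x|$. We identify the labels $a,b,c$ with $0,1,2\in\Z/3\Z$. On $l^2(\cT_3)\otimes\C^3$, with canonical basis $\{x\otimes\tau\}$, the QW of \cite{HJ,JM} is
\[
U=U(C)=S(\un\otimes C),\qquad
S\,x\otimes\tau=\begin{cases}x(\tau+1)\otimes\tau,& x\text{ even},\\ x(\tau-1)\otimes\tau,& x\text{ odd}.\end{cases}
\]
Throughout, $C=\ci(c_0,c_1,c_2)$ is unitary and circulant, that is $C_{kj}=c_{k-j}$. We write $C_\sigma=\ci(0,1,0)$ and $C_\pi=\ci(0,0,1)=C_\sigma^{-1}$.

Set $[x,j]=x\otimes(j+1)$ for even $x$, and $[x,j]=x\otimes(j-1)$ for odd $x$. This is the state of a walker that has just reached $x$ through the edge with label $j$. Substitution gives
\begin{equation}\label{scat}
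U[x,j]=\sum_k M_{kj}\,[xk,k],\qquad
M=\begin{cases}A:=C_\sigma C=\ci(c_2,c_0,c_1),& x\text{ odd},\\ B:=C_\pi C=\ci(c_1,c_2,c_0),& x\text{ even}.\end{cases}
\end{equation}
Since $A$ and $B$ are circulant, (\ref{scat}) is invariant under cyclic relabelling of the letters, as well as under left multiplication by even words. These symmetries preserve the parity of the sites, and the group they generate is transitive on the edges.

\subsection{Rooted Trees}

Let $\cK^{ab}$ be the closed span of the root vector $\ffi=[a,b]=a\otimes a$ and of all $[x,j]$ such that $x$ begins with $ab$. The unitary operator $U_{ab}$ on $\cK^{ab}$ reflects the walker at the root $a$:
\begin{equation}\label{bc}
U_{ab}\,\ffi=[ab,b]=ab\otimes c,\qquad U_{ab}=U\ \text{ on }\ \cK^{ab}\ominus\C\ffi .
\end{equation}
Define $U_{ac}$ in the same way, with $[a,c]=a\otimes b$ sent to $[ac,c]=ac\otimes a$. The QW on the rooted binary tree of \cite{JM} is
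\[
U_a(C)=U_{ab}\oplus U_{ac}.
\]
A symmetry taking the edge $\{a,ab\}$ to $\{a,ac\}$ intertwines the two summands, so it suffices to study $U_{ab}$.

\section{Circulant Matrices}

Let $\D$ be the open unit disk and $\Ss$ the unit circle. For a unitary circulant matrix $M$, define the rational function $s_M$ by
\begin{equation}\label{schur}
\frac1{1-ws_M(w)}=\frac13\tr\,(\un-wM)^{-1}.
\end{equation}
The right side is also each diagonal entry of the circulant matrix $(\un-wM)^{-1}$.

\begin{lem}\label{bla}
The function $s_M$ is a finite Blaschke product, possibly constant. In particular, $|s_M|\le1$ on $\D$, and
\begin{equation}\label{logder}
|s_M(w)|=1,\qquad \frac{ws_M'(w)}{s_M(w)}=|s_M'(w)|\qquad\text{for }w\in\Ss .
\end{equation}
For $w\in\Ss$, we have $ws_M(w)=1$ if and only if $\bar w$ is an eigenvalue of $M$. If its multiplicity is $n$, then $|s_M'(w)|=3/n-1$.
\end{lem}

\begin{proof}
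The map $y\mapsto1/(1-y)$ takes $\D$ onto the half plane $\re>1/2$, and the right side of (\ref{schur}) is the average of $1/(1-\alpha w)$ over the eigenvalues $\alpha$ of $M$. Hence the rational function $ws_M(w)$ maps $\D$ to $\D$, $\Ss$ to $\Ss$ and $0$ to $0$, so it is a finite Blaschke product with a factor $w$. On $\Ss$, each zero $p$ of $s_M$ contributes $(1-|p|^2)/|w-p|^2>0$ to $ws_M'/s_M$, which gives (\ref{logder}). Finally, the poles of (\ref{schur}) are the points $\bar\alpha$, and comparing residues gives $3/n=w(ws_M)'=1+|s_M'|$ there.
\end{proof}

\begin{lem}\label{rot}
Let $C\in O(3)\setminus\{\pm C_\sigma,\pm C_\pi\}$. Then $\det C=c_0+c_1+c_2$ is an eigenvalue of $A$. Neither $A$ nor $B$ has a triple eigenvalue, and at most one of them has a double eigenvalue.
\end{lem}

\begin{proof}
The eigenvalues of a real circulant matrix are its row sum, with eigenvector $(1,1,1)^T$, and a conjugate pair. Hence $(\det C)A$ and $(\det C)B$ are rotations about this vector. They are distinct, and by assumption neither is the identity. The only other rotation about this axis with a multiple eigenvalue is the half turn.
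\end{proof}

\subsection{Special Cases}

\begin{prop}\label{special}
The spectrum of $U_a(\pm\un)$ is $\Ss$ and is purely absolutely continuous. For $C\in\{\pm C_\sigma,\pm C_\pi\}$ the spectrum is pure point, $\sigma_{ess}(U_a(C))=\{\lambda^6=1\}$, and
\begin{gather*}
\sigma(U_a(C_\sigma))=\sigma(U_a(C_\pi))=\{\lambda^6=1\},\\
\sigma(U_a(-C_\sigma))=\{\lambda^6=1\}\cup\{\pm i\},\qquad \sigma(U_a(-C_\pi))=\{\lambda^{6}=\pm1\}.
\end{gather*}
\end{prop}

\begin{proof}
In each case $U_{ab}$ permutes the basis up to signs. For $C=\pm\un$, the diagonals of $A$ and $B$ vanish, so the walker turns back only at the root. No orbit is then closed, and $U_{ab}$ is a direct sum of bilateral shifts.

For $C=\pm C_\pi$ we have $A=\pm\un$, and the orbits are cycles of length $6$, one along the three edges at each even site. For $C=\pm C_\sigma$ we have $B=\pm\un$. There is then such a cycle at each odd site $x\neq a$, together with the cycle $\{\ffi,[ab,b]\}$ of length $2$. A cycle of length $n$ contributes the $n$-th roots of the product of its signs. This product is $1$, except for the cycle through $\ffi$ when $C=-C_\sigma$ or $-C_\pi$, where it is $-1$ by (\ref{bc}).
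\end{proof}

\section{Spectral Analysis}

\subsection{Spectral Measures}

For a probability measure $\mu$ on $\Ss$, let
\[
\hat\mu(z)=\int_\Ss\frac{d\mu(\lambda)}{1-z\lambda},\qquad z\in\D .
\]
The spectral measure of a unit vector $\psi$ for a unitary operator $V$ thus has $\hat\mu(z)=\langle\psi|(\un-zV)^{-1}\psi\rangle$. We need three classical facts about the Carath\'eodory function $2\hat\mu-1$, see \cite[Section 1.3]{Si}. All limits are taken as $r\to1^-$.
\begin{itemize}
\item[(F1)] The map $\mu\mapsto\hat\mu$ is a bijection onto the analytic functions on $\D$ that equal $1$ at $0$ and have real part larger than $1/2$.
\item[(F2)] The singular part of $\mu$ is carried by $\{\lambda:\re\hat\mu(r\bar\lambda)\to\infty\}$. The density of the absolutely continuous part is $\lim 2\re\hat\mu(r\bar\lambda)-1$ almost everywhere.
\item[(F3)] $\mu(\{\lambda\})=\lim\,(1-r)\hat\mu(r\bar\lambda)$.
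\end{itemize}

The geometry of the tree enters through the following statement, which is proved in Section \ref{paths} by counting paths.

\begin{thm}\label{tech}
There is an analytic function $v:\D\to\D$ with $v(0)=0$ and
\begin{equation}\label{fix}
v(z)=\Psi(z^2,v(z)),\qquad\text{where}\quad \Psi(w,y)=w\,s_B\big(w\,s_A(y)\big),
\end{equation}
which has the following property. For $\rho\in\Ss$, define $\mu_\rho$ by $\hat\mu_\rho=1/(1-\rho v)$. Then the spectral measure of $\ffi$ for $U_{ab}$ is $\mu_1$, and the spectral measure of every basis vector for $U$ is
\[
\nu=\tfrac13(\mu_{\alpha_1}+\mu_{\alpha_2}+\mu_{\alpha_3}),
\]
where $\alpha_1,\alpha_2,\alpha_3$ are the eigenvalues of $A$.
\end{thm}

\begin{rem}
The $\mu_\rho$ are the Aleksandrov--Clark measures associated with $v$. Clearing denominators in (\ref{fix}) would give an equation of degree at most $5$ in $v$ and $3$ in $z^2$, which accounts for the degrees in \cite[Theorem 4.2]{JM}.
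\end{rem}

\begin{cor}\label{red}
The operator $U_{ab}$ is unitarily equivalent to the direct sum of multiplication by $\lambda$ on $L^2(\mu_1)$ and of an operator whose spectral measures are all absolutely continuous with respect to $\nu$.
\end{cor}

\begin{proof}
Let $\cN$ be the orthogonal complement of $\{U_{ab}^n\ffi\}_{n\in\Z}$ in $\cK^{ab}$. By (\ref{bc}), $U=U_{ab}$ on $\cN$, so $U\cN=\cN$ and $\cN$ reduces $U$. The spectral projection of $U$ on a $\nu$-null set annihilates every basis vector, and is therefore zero.
\end{proof}

\begin{prop}\label{atoms}
For $\rho\in\Ss$, the measure $\mu_\rho$ has no singular continuous part. If $\lambda$ is an atom of $\mu_\rho$, then $\xi=\bar\lambda^2$ and $\eta=\xi s_A(\bar\rho)$ satisfy
\begin{equation}\label{crit}
\xi s_B(\eta)=\bar\rho\qquad\text{and}\qquad \kappa:=|s_A'(\bar\rho)|\,|s_B'(\eta)|<1 .
\end{equation}
\end{prop}

\begin{proof}
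By (F2), the singular part is carried by the points $\lambda$ at which $\delta(r)=1-\rho v(r\bar\lambda)$ tends to $0$. At such a point (\ref{fix}) gives $\Psi(\xi,\bar\rho)=\bar\rho$, which is the equation in (\ref{crit}). It has finitely many solutions, because $\Psi(\cdot,\bar\rho)$ is rational and vanishes at $0$. This proves the first claim.

At $(\xi,\bar\rho)$, logarithmic differentiation and (\ref{logder}) give
\begin{equation}\label{partial}
\partial_y\Psi=\kappa,\qquad \rho\,\xi\,\partial_w\Psi=\ell:=1+|s_B'(\eta)| .
\end{equation}
The Taylor expansion of (\ref{fix}) therefore reads
\[
(1-\kappa)\delta=\ell(1-r^2)+O\big(|\delta|^2+(1-r)^2\big).
\]
If $m=\mu_\rho(\{\lambda\})>0$, then $\delta/(1-r)\to1/m$ by (F3), so $1-\kappa=2\ell m>0$.
\end{proof}

\subsection{Spectrum}

Together with Proposition \ref{special}, the next statement is the corrected form of \cite[Theorem 4.5]{JM}.

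\begin{thm}\label{main}
Let $C=\ci(c_0,c_1,c_2)\in U(3)$.
\begin{itemize}
\item[(a)] We have $\sigma_{sc}(U_a(C))=\emptyset$ and $\sigma(U_a(C))=-\sigma(U_a(C))$. If $C\in O(3)$, the spectrum is also invariant under complex conjugation.
\item[(b)] If $C\in O(3)\setminus\{C_\sigma,C_\pi\}$ and $\det C=1$, the spectrum of $U_a(C)$ is purely absolutely continuous.
\item[(c)] If $C\in O(3)\setminus\{-C_\sigma,-C_\pi\}$ and $\det C=-1$, the complete list of eigenvalues of $U_a(C)$ is as follows:
\begin{itemize}
\item[$\bullet$] $\pm i$, if $c_0>-2/5$;
\item[$\bullet$] the four roots of $\lambda^4-(1-c_1)\lambda^2+1$, if
\begin{equation}\label{four}
4(1-c_1)(1+c_2)<(1+c_1)(1-3c_2).
\end{equation}
\end{itemize}
These eigenvalues are isolated points of the spectrum. If neither inequality holds, the spectrum is purely absolutely continuous.
\end{itemize}
\end{thm}

\begin{rems}
i) The identity $\sigma=\sigma_{ac}$ asserted in \cite{JM} thus fails exactly when one of the inequalities in (c) holds. The only other assertion that fails is $\sigma=\sigma_{ess}$ for $-C_\sigma$ and $-C_\pi$.

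ii) If the reflection at the root is multiplied by $\det C$, the walk with $\det C=-1$ becomes $-U_a(-C)$. With that boundary condition, all assertions of \cite[Theorem 4.5]{JM} on orthogonal coin matrices hold unchanged, by (a), (b) and Proposition \ref{special}.
\end{rems}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{red} and Proposition \ref{atoms} exclude singular continuous spectrum. The symmetries hold because $U_a(C)$ anticommutes with multiplication by $(-1)^{|x|}$, and has a real matrix when $C$ is real. This proves (a).

Let $C\in O(3)\setminus\{\pm C_\sigma,\pm C_\pi\}$, let $\alpha$ be an eigenvalue of $A$ of multiplicity $n$, and suppose that $\mu_\alpha$ has an atom. By Lemma \ref{bla}, $s_A(\bar\alpha)=\alpha$, so the equation in (\ref{crit}) becomes $\eta s_B(\eta)=1$. Thus $\bar\eta$ is an eigenvalue of $B$, of some multiplicity $n'$. Lemmas \ref{bla} and \ref{rot} now give
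\[
\kappa=\Big(\frac3n-1\Big)\Big(\frac3{n'}-1\Big)\in\{1,4\},
\]
which contradicts (\ref{crit}). Hence
\begin{equation}\label{ac}
\mu_{\alpha_1},\ \mu_{\alpha_2},\ \mu_{\alpha_3}\ \text{ and }\ \nu\ \text{ are absolutely continuous.}
\end{equation}
If $\det C=1$, then $1$ is one of the $\alpha_j$, and (b) follows from Corollary \ref{red}. If $\det C=-1$, the same corollary shows that the eigenvalues of $U_a(C)$ are the atoms of $\mu_1$. These are computed in Section \ref{minus}, which gives (c).
\end{proof}

\section{Appendix}

\subsection{Proof of Theorem \ref{tech}}\label{paths}

Let $V$ be one of $U$, $U_{ab}$, $A$, $B$. A path is a sequence of basis vectors $\phi_0,\dots,\phi_n$ with all $\langle\phi_i|V\phi_{i-1}\rangle\ne0$, and its weight is $\prod_{i=1}^nz\langle\phi_i|V\phi_{i-1}\rangle$. At most $3^n$ paths of length $n$ start at a given vector, so all sums below converge absolutely for small $z$. Cutting closed paths at their visits to the starting point $\phi$ gives the renewal equation
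\begin{equation}\label{renew}
\langle\phi|(\un-zV)^{-1}\phi\rangle=\frac1{1-R},
\end{equation}
where $R$ is the total weight of the paths that start at $\phi$ and end at their first return to $\phi$. For $V=M\in\{A,B\}$, comparison with (\ref{schur}) shows that for each $j$ and small $w$,
\begin{equation}\label{series}
s_M(w)=M_{jj}+\sum_{n\ge1}w^n\sum_{j_1,\dots,j_n\neq j}M_{jj_n}\cdots M_{j_2j_1}M_{j_1j}.
\end{equation}

An \emph{excursion from} $[x,j]$ is a path of $U$ that starts at $[x,j]$ and ends at its first visit to the reversed state $[xj,j]$. Until its last step it stays on the side of the edge $\{x,xj\}$ that contains $x$. By the symmetries of (\ref{scat}), the total weight of these excursions depends only on the parity of $x$. Call it $E_e$ for even $x$ and $E_o$ for odd $x$.

An excursion from $[x,j]$ leaves $x$ successively through edges $j_1,\dots,j_n\neq j$, with $n\ge0$, comes back each time by an excursion from $[xj_i,j_i]$, and finally leaves through the edge $j$. By (\ref{scat}) and (\ref{series}),
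\[
E_e=z\,s_B(zE_o),\qquad E_o=z\,s_A(zE_e).
\]
Hence $v=zE_e$ satisfies (\ref{fix}) for small $z$.

A first return to $\ffi$ under $U_{ab}$ is one step of weight $z$ followed by an excursion from $[ab,b]$, so that $R=v$. By (\ref{renew}) and (F1), $v$ extends to an analytic map $\D\to\D$ with $v(0)=0$, and the spectral measure of $\ffi$ is $\mu_1$.

A first return to $[x,j]$ under $U$ is an excursion from $[x,j]$ followed by an excursion from $[xj,j]$, so that $R=E_eE_o=v\,s_A(v)$. By (\ref{renew}) and (\ref{schur}), the spectral measure of $[x,j]$ has transform
\[
\frac1{1-v\,s_A(v)}=\frac13\sum_{k=1}^3\frac1{1-\alpha_kv}=\hat\nu .
\]
This identity and (\ref{fix}) extend to all of $\D$ by analyticity. \qed

\subsection{Eigenvalues for Determinant $-1$}\label{minus}

This section is needed only for part (c) of Theorem \ref{main}. We begin with a converse of Proposition \ref{atoms}.

\begin{lem}\label{conv}
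If $\lambda\in\Ss$ satisfies (\ref{crit}) with $\rho=1$, then $\lambda$ is an atom of $\mu_1$ and an isolated point of $\sigma(U_{ab})$.
\end{lem}

\begin{proof}
By (\ref{partial}) and the implicit function theorem, there is a unique analytic germ $f$ at $\xi$ with $f(\xi)=1$ and $f(w)=\Psi(w,f(w))$. It satisfies $\xi f'(\xi)=\ell/(1-\kappa)>0$, so $f(r^2\xi)\in\D$ for $r<1$ close to $1$. For $w\in\D$, the self-map $\Psi(w,\cdot)$ of $\D$ is bounded by $|w|$, so it has at most one fixed point by the Schwarz lemma. Thus $v(z)=f(z^2)$ for these $z=r\bar\lambda$, and hence for all $z\in\D$ near $\bar\lambda$. By (F3), $\mu_1(\{\lambda\})=(1-\kappa)/(2\ell)>0$.

Since $s_M(1/\bar w)=1/\overline{s_M(w)}$, the germ $1/\overline{f(1/\bar w)}$ solves the same equation as $f$. By uniqueness, $|f|=1$ on $\Ss$ near $\xi$. As $f$ is not constant, each $\hat\mu_\rho$ extends continuously, with real part $1/2$, to a punctured arc around $\bar\lambda$. By (F2), $\mu_1+\nu$ vanishes on a punctured arc around $\lambda$, and Corollary \ref{red} shows that $\lambda$ is isolated.
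\end{proof}

It remains to solve (\ref{crit}) for $\rho=1$. Let $M\neq-\un$ be an orthogonal circulant matrix of determinant $-1$, with diagonal entry $d\in(-1,1/3]$. Then $p(w)=\det(\un-wM)=1-3dw-3dw^2+w^3$, and the right side of (\ref{schur}) is $1-wp'/(3p)$. Therefore
\[
s_M(w)=\frac{d+2dw-w^2}{D},\qquad s_M'(w)=\frac{2(1+d)\big(d-(1-d)w+dw^2\big)}{D^2},
\]
where $D=1-2dw-dw^2$, and
\[
1+ws_M(w)=\frac{(1-w)\big(w^2+(1-d)w+1\big)}{D}.
\]
The solutions of $ws_M(w)=-1$ are thus of two kinds.
\begin{itemize}
\item[1.] The point $w=1$, provided $d\ne1/3$. There $|s_M'|=2(1+d)/(1-3d)$. If $d=1/3$, then $1$ is an eigenvalue of $M$ and $s_M(1)=1$ instead.
\item[2.] The two roots of $w^2+(1-d)w+1$, which are distinct and lie on $\Ss$. There $D=(1+d)(1-dw)$, $|1-dw|^2=1+d$ and $d-(1-d)w+dw^2=-(1-d^2)w$, so that $|s_M'|=2(1-d)/(1+d)$.
\end{itemize}

\begin{proof}[End of the proof of Theorem \ref{main}(c)]
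The diagonal entries of $A$ and $B$ are $c_2$ and $c_1$. Suppose first that $c_2\neq1/3$. Then $s_A(1)=-1$, so $\eta=-\bar\lambda^2$ and (\ref{crit}) reads
\[
\eta s_B(\eta)=-1,\qquad 2(1+c_2)\,|s_B'(\eta)|<1-3c_2 .
\]
By Proposition \ref{atoms} and Lemma \ref{conv}, these conditions characterize the atoms of $\mu_1$, and all atoms are isolated in the spectrum. Solutions of the second kind give the roots of $\lambda^4-(1-c_1)\lambda^2+1$, under the condition (\ref{four}). The first kind gives $\lambda=\pm i$, under the condition
\begin{equation}\label{two}
4(1+c_1)(1+c_2)<(1-3c_1)(1-3c_2),
\end{equation}
which already implies $c_1\neq1/3$. If instead $c_2=1/3$, then $1$ is an eigenvalue of $A$ and $\mu_1$ has no atoms by (\ref{ac}), while (\ref{four}) and (\ref{two}) both fail.

Finally, $c_1+c_2=-1-c_0$, and orthogonality of the columns gives $c_1c_2=c_0(1+c_0)$. Hence (\ref{two}) reads $4c_0^2<(2+3c_0)^2$, that is $c_0>-2/5$.
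\end{proof}

\begin{rem}\label{example}
The existence of an eigenvalue can be checked by hand for $C=\frac13\ci(1,-2,-2)$, which is minus the Grover matrix. Here
\[
A(3,1,-1)^T=(-3,1,-1)^T,\qquad B(3,-1,1)^T=(-3,-1,1)^T .
\]
Define the coordinates of a vector $\psi$ by $\psi[a,b]=1$ and, for each site $x$ beginning with $ab$, with parent $xj$, by
\[
\psi[x,j]=-i\,\psi[xj,j],\qquad \psi[x,j\pm1]=\mp\tfrac13(-1)^{|x|}\,\psi[x,j].
\]
Then $\|\psi\|^2=2\sum_{n\ge0}(2/9)^n<\infty$. By (\ref{scat}) and (\ref{bc}), every site returns to each child the amplitude received from that child, and to its parent minus the amplitude received from the parent. Thus $(U_{ab}\psi)[x,j]=\psi[xj,j]$ and $(U_{ab}\psi)[xj,j]=-\psi[x,j]$, that is $U_{ab}\psi=i\psi$.
\end{rem}

\end{document}
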